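\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ov}{\overline}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ChowQ}{/\!/_{Ch}\,}

\begin{document}

\title{Extending moduli maps across log canonical boundaries}
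\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,B)$ be a complex log canonical pair. We prove that moduli maps defined on $X\setminus\fl{B}$ extend to morphisms on all of $X$ for three kinds of target: the space $\ov{M}_{g,n}$ of stable curves, the Baily--Borel compactification of an arithmetic quotient, and Kapranov's Chow quotient $(\PP^{r-1})^n\ChowQ\PGL_r$. For normal crossing pairs the first two cases are theorems of de Jong--Oort and of Borel. The log canonical hypothesis is sharp. All three cases are deduced from one theorem about stratified targets, which is proved with the minimal model program.
\end{abstract}

\maketitle

\section{Introduction}

Giansiracusa and Gillam \cite{GG} prove Kapranov's isomorphism $\ov{M}_{0,n}\cong(\PP^1)^n\ChowQ\PGL_2$ by showing that a moduli map defined on $M_{0,n}$ extends across the boundary. In general a moduli map extends only after its source has been blown up. This paper asks which singularities of the source guarantee that no blow-up is needed. Our main theorem says that log canonical singularities suffice when the target is $\ov{M}_{g,n}$, a Baily--Borel compactification, or one of Kapranov's Chow quotients. The method is to resolve the map and then undo the resolution by a minimal model program, showing that the map descends along every contraction that occurs. The following subsections give the statements and explain how they fit together. We work over $\CC$.

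\subsection{The extension theorem}

For $2\le r\le n-2$, let $X(r,n)$ be the moduli space of $n$ points of $\PP^{r-1}$ in linearly general position, and let
\[\ov{X}(r,n):=(\PP^{r-1})^n\ChowQ\PGL_r\]
be its compactification by the Chow quotient \cite{Ka}. For a neat arithmetic group $\Gamma$ acting on a bounded symmetric domain $\Omega$, let $(\Gamma\backslash\Omega)^*$ be the Baily--Borel compactification \cite{BB}.

\begin{thm}\label{thm:main}
Let $(X,B)$ be a log canonical pair. Let $U\subseteq X$ be a dense open subset such that every prime divisor contained in $X\setminus U$ is a component of $\fl{B}$.
\begin{enumerate}
\item The moduli map of any family of smooth $n$-pointed curves of genus $g$ over $U$, where $2g-2+n>0$, extends to a morphism $X\to\ov{M}_{g,n}$.
\item Every morphism $U\to\Gamma\backslash\Omega$ extends to a morphism $X\to(\Gamma\backslash\Omega)^*$.
\item Every morphism $U\to X(r,n)$ extends to a morphism $X\to\ov{X}(r,n)$.
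\end{enumerate}
\end{thm}

Nothing is assumed about the components of $X\setminus U$ of codimension two or more. The variety $X$ need not be $\QQ$-factorial or have rational singularities, and its local fundamental groups may be infinite.

Call a normal compactification of a smooth variety \emph{log canonical} if it forms a log canonical pair with the reduced divisorial part of its boundary. Both $\ov{M}_{0,n}$ and $(\Gamma\backslash\Omega)^*$ are of this kind (see \cite[\S3]{Al} for the latter). Theorem \ref{thm:main} characterizes them by a universal property.

\begin{cor}
Every log canonical compactification of $\Gamma\backslash\Omega$ has a morphism to $(\Gamma\backslash\Omega)^*$ extending the identity. The same holds for $M_{0,n}\subseteq\ov{M}_{0,n}$.
\end{cor}

The boundary of $\ov{M}_{g,n}$ is the support of a Cartier divisor, so its preimage in $X$ has pure codimension one. This gives a purity statement.

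\begin{cor}\label{cor:purity}
Let $(X,B)$ be log canonical. The moduli map of a family of smooth pointed curves defined outside a subset of codimension two extends to a morphism $X\to M_{g,n}$.
\end{cor}

\begin{remark}
The bound $-1$ on discrepancies is sharp. Let $C$ be a smooth projective curve, of genus $h\ge2$, carrying a non-isotrivial family of smooth curves with level structure. Let $X$ be the affine cone over $C$ given by a line bundle of degree $d>0$. The minimal resolution of $X$ has one exceptional curve, whose discrepancy $-1-(2h-2)/d$ tends to $-1$ as $d$ grows. Pull the family back to the punctured cone. Neither its moduli map nor the period map of its Jacobians extends over the vertex.
\end{remark}

\subsection{Hyperbolic stratifications}

A \emph{stratification} of a projective variety $Z$ is a finite partition into locally closed subsets, called strata. Let $f:Y\dashrightarrow Z$ be a rational map from a normal variety, not necessarily dominant. Write $Z_f$ for the stratum containing the image of the generic point. If $f$ is a morphism, its \emph{degeneracy locus} is the closed set
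\[\Deg(f):=Y\setminus f^{-1}(Z_f).\]
Given a pair $(Y,B)$, we say that $f$ is \emph{adapted} to $B$ if it sends the generic point of every prime divisor, other than the components of $\fl{B}$, into $Z_f$. Let $\DD$ denote the unit disc and $\DD^*$ the punctured disc.

\begin{definition}
A stratification of $Z$ is \emph{hyperbolic} if it has the following properties.
\begin{itemize}
\item[(H1)] Every closed subvariety of a stratum is of log general type.
\item[(H2)] For every morphism $f:Y\to Z$ from a klt variety, $\Deg(f)$ is empty or of pure codimension one.
\item[(H3)] A holomorphic map $\DD^m\to Z$ that sends $\DD^*\times\DD^{m-1}$ into a single stratum also sends $\{0\}\times\DD^{m-1}$ into a single stratum.
\end{itemize}
\end{definition}

\begin{thm}\label{thm:general}
Let $Z$ be a projective variety with a hyperbolic stratification, and let $(X,B)$ be a log canonical pair. Then every rational map $X\dashrightarrow Z$ adapted to $B$ is a morphism.
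\end{thm}

\subsection{Reduction to Calabi--Yau fibrations}

A log resolution of $X$ is joined to $X$ by a sequence of extremal contractions and flips, followed by one crepant morphism. Theorem \ref{thm:general} is obtained by applying the next result to each of these.

\begin{thm}\label{thm:rigid}
Let $Z$ be a projective variety with a hyperbolic stratification. Let $(Y,B)$ be a log canonical pair and $g:Y\to S$ a projective morphism of varieties such that $-(K_Y+B)$ is $g$-semiample. Then a morphism $f:Y\to Z$ adapted to $B$ contracts every curve contracted by $g$.
\end{thm}

On a general fiber of $g$ this follows from the canonical bundle formula. The difficulty lies in the special fibers, and these are the only nontrivial fibers when $g$ is birational. Let $H$ be the pull-back of an ample divisor on $Z$. Triviality on the general fiber makes $-H$ effective locally over $S$. Together with induction on the boundary components, this lets us perturb $B$ so that any extremal ray on which $H$ is positive becomes contractible. A fiber of the contraction then yields a nonconstant map from $\Aff^1$ to a stratum, which (H1) forbids.

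\subsection{Curves and arithmetic quotients}

\begin{prop}\label{prop:examples}
The following stratifications are hyperbolic:
\begin{enumerate}
\item the stratification by number of nodes of a projective variety $Z$ with a finite morphism to the stack $\ov{\cM}_{g,n}$;
\item the stratification of $(\Gamma\backslash\Omega)^*$ by $\Gamma\backslash\Omega$ and the images of the rational boundary components.
\end{enumerate}
\end{prop}

In both cases (H1) comes from Hodge theory. For curves, (H2) and (H3) can be read off from the smoothing parameters of the nodes. The Baily--Borel boundary usually has large codimension, and there we use monodromy instead.

\subsection{Chow quotients}

Projecting four of the $n$ points from $r-2$ of the others gives a cross-ratio $X(r,n)\to M_{0,4}$. Each cross-ratio extends to a morphism $\ov{X}(r,n)\to\ov{M}_{0,4}$ by \cite[\S1.6]{Ka}. As in \cite{GG}, questions about the Chow quotient reduce to four points on a line.

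\begin{prop}\label{prop:finite}
The product of all cross-ratios is a finite morphism
\[c:\ov{X}(r,n)\to\prod\ov{M}_{0,4}.\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map in (2) is adapted to $B$, so Theorem \ref{thm:general} and Proposition \ref{prop:examples} apply.

For (1), choose a projective variety $Z$ with a finite surjection to $\ov{\cM}_{g,n}$ that is \'etale over $\cM_{g,n}$ \cite{Lo,BP}. Let $U'$ be a connected component of $U\times_{\ov{\cM}_{g,n}}Z$, and let $p:X'\to X$ be the normalization of $X$ in $U'$. Define $B'$ by $K_{X'}+B'=p^*(K_X+B)$. Every branch divisor of $p$ lies in $\fl{B}$. Hence $B'$ is effective and has coefficient one along every divisor over $\fl{B}$. The pair $(X',B')$ is log canonical by \cite[Proposition 5.20]{KM}, and $X'\dashrightarrow Z$ is adapted to $B'$, so this map is a morphism. The closure in $X\times\ov{M}_{g,n}$ of the graph of the moduli map is the image of $X'$. It is therefore finite and birational over the normal variety $X$, hence isomorphic to $X$.

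For (3), let $f:U\to X(r,n)$ be given. By (1) with $(g,n)=(0,4)$, the composite $c\circ f$ extends to $X$. By Proposition \ref{prop:finite}, the closure of the graph of $f$ is again finite and birational over $X$.
\end{proof}

\subsection{Background/motivation}

Results of this type descend from the big Picard theorem, in which the target is $\ov{M}_{0,4}$. Borel \cite{Bo} proved Theorem \ref{thm:main}(2) for smooth $X$ with normal crossing boundary. For curves, Moret-Bailly \cite{MB} proved purity over regular bases, de Jong and Oort \cite{dJO} treated normal crossing boundaries, and Mochizuki \cite{Mo} treated log regular, that is toroidal, bases. These three papers also work in mixed characteristic and give conditions under which the family itself extends. We consider only the moduli map, and only over $\CC$. In all of these settings the source has an explicit local model, which a general log canonical pair lacks.

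Several of our ingredients have precedents. Lemma \ref{lem:CY} is an instance of Campana's principle that varieties of Kodaira dimension zero have no fibrations of general type \cite{Ca}. Lu--Zhang \cite{LZ} and Svaldi \cite{Sv} find affine lines in the strata of a pair whose log canonical divisor is not nef, and the last step of \S\ref{sec:rigid} follows their use of adjunction and connectedness. Here that argument must also reach rays on which the log canonical divisor is zero. For $r=2$ the map $c$ is an embedding by \cite[Theorem 1.3]{GG}. For general $r$ its finiteness rests on the fact, going back to Wenzel \cite{We}, that a realization of a matroid is determined up to scaling by its cross-ratios.

\subsection*{Outline}
Section \ref{sec:notation} lists the results that we quote. In \S\ref{sec:adapted} we study adapted maps on boundary components and on Calabi--Yau pairs. Theorems \ref{thm:rigid} and \ref{thm:general} are proved in \S\ref{sec:rigid} and \S\ref{sec:general}. The last two sections, which are independent of the preceding three, prove Propositions \ref{prop:examples} and \ref{prop:finite}.

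\section{Notation}\label{sec:notation}

Varieties are irreducible. A \emph{pair} $(X,B)$ consists of a normal variety and an effective $\QQ$-divisor such that $K_X+B$ is $\QQ$-Cartier. The terms log canonical (lc), dlt, plt and klt are those of \cite{KM}.

\subsection{Log general type}
A variety is \emph{of log general type} if a resolution of it has a projective compactification with simple normal crossing boundary $D$ such that $K+D$ is big. Points count as being of log general type. The property passes from the target to the source of a dominant generically finite morphism, and it is invariant under finite \'etale covers. In particular, (H1) implies that every morphism from $\Aff^1$ to a stratum is constant.

\subsection{Birational geometry}
We use the following five results.

\begin{itemize}
\item[(F1)] \emph{Dlt modifications} \cite[Theorem 3.4]{Bi}. Let $(X,B)$ be lc and quasi-projective, and let $Y_0\to X$ be a projective log resolution. Let $B_0$ be the strict transform of $B$ plus the reduced exceptional divisor. There is a finite sequence of $\QQ$-factorial dlt pairs $(Y_i,B_i)$, $0\le i\le l$, each obtained from the previous one by a $(K_{Y_i}+B_i)$-negative divisorial contraction or flip over $X$, such that $K_{Y_l}+B_l$ is the pull-back of $K_X+B$.

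\item[(F2)] \emph{Dlt pairs} \cite[\S\S2.3, 5.4]{KM}, \cite[\S4.2]{Ko}. Let $(Y,B)$ be $\QQ$-factorial and dlt. Its non-klt locus is $\fl{B}$. Both $Y$ and $(Y,B-\delta\fl{B})$ are klt, for $0<\delta\le1$. Each component $T$ of $\fl{B}$ is normal, and $(Y,T)$ is plt. Adjunction gives a dlt pair $(T,B_T)$ with $K_T+B_T=(K_Y+B)|_T$. The intersection of $T$ with any other component of $\fl{B}$ lies in $\fl{B_T}$.

\item[(F3)] \emph{Contractions} \cite[Theorem 3.25]{KM}. Let $(Y,\Delta)$ be klt and projective over $S$. A $(K_Y+\Delta)$-negative extremal ray of $\NE(Y/S)$ is spanned by a rational curve and has a contraction $h:Y\to W$ over $S$. By relative Kawamata--Viehweg vanishing, $R^1h_*\cO_Y=0$.

\item[(F4)] \emph{Connectedness} \cite[Theorem 5.48]{KM}. Let $h:Y\to W$ be a proper birational morphism of normal varieties, and let $(Y,B)$ be a pair with $-(K_Y+B)$ nef over $W$. Then the non-klt locus of $(Y,B)$ meets each fiber of $h$ in a connected, possibly empty, set.

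\item[(F5)] \emph{The canonical bundle formula} \cite[Theorem 8.5.1]{Ko2}, \cite[Theorem 3.6]{FG}. Let $(F,B)$ be a projective lc pair with $K_F+B\sim_\QQ0$. Let $h:F\to V$ be a surjection with connected fibers onto a normal projective variety. Then
\[K_V+\sum_P(1-t_P)P+M_V\sim_\QQ0.\]
Here $P$ runs over the prime divisors of $V$, the number $t_P$ is the log canonical threshold of $h^*P$ with respect to $(F,B)$ over the generic point of $P$, and $M_V$ is the push-forward of a nef $\QQ$-divisor from a resolution of $V$.
\end{itemize}

\subsection{Hodge theory and topology}
Two more results are needed in \S\ref{sec:examples}.

\begin{itemize}
\item[(F6)] A smooth quasi-projective variety carrying a polarized complex variation of Hodge structure with generically immersive period map is of log general type \cite{Zu,BC}.

\item[(F7)] Every point of a klt variety has arbitrarily small connected analytic neighborhoods whose smooth loci have finite fundamental group \cite{Br}.
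\end{itemize}

\section{Adapted maps}\label{sec:adapted}

In this section and the next two, $Z$ is a projective variety with a fixed hyperbolic stratification. If $(Y,B)$ is $\QQ$-factorial and dlt, and $f:Y\to Z$ is a morphism adapted to $B$, then (H2) gives
\begin{equation}\label{eq:pure}
f(Y\setminus\fl{B})\subseteq Z_f.
\end{equation}

\subsection{Restriction to the boundary}

\begin{lem}\label{lem:adjunction}
Let $(Y,B)$ be a $\QQ$-factorial dlt pair, let $f:Y\to Z$ be a morphism adapted to $B$, and let $T$ be a component of $\fl{B}$. Then $f|_T$ is adapted to $B_T$.
\end{lem}

\begin{proof}
Let $P\subseteq T$ be a prime divisor that is not a component of $\fl{B_T}$. We must show that the generic points of $T$ and $P$ are sent to the same stratum. By (F2), no other component of $\fl{B}$ contains $P$. After shrinking $Y$ around the generic point of $P$, we may assume that $\fl{B}=T$ and that a multiple of $T$ is principal.

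Let $q:Y'\to Y$ be the index one cover of $T$ \cite[Definition 5.19]{KM}. It is finite and \'etale in codimension one, and $T':=q^*T$ is a reduced Cartier divisor. The pair $(Y',T')$ is plt, so $T'$ is normal \cite[Propositions 5.20 and 5.51]{KM}. Thus $T'$ is smooth at a point $y$ lying over a general point of $P$. Since $T'$ is Cartier, $Y'$ is smooth at $y$ as well.

Choose a polydisc $\DD^m\subseteq Y'$ centered at $y$ in which $T'=\{0\}\times\DD^{m-1}$. By \eqref{eq:pure}, the map $f\circ q$ sends $\DD^*\times\DD^{m-1}$ into $Z_f$. By (H3), it sends $\{0\}\times\DD^{m-1}$ into a single stratum. The image of $\{0\}\times\DD^{m-1}$ in $Y$ is Zariski dense in $T$ and contains a Zariski dense subset of $P$. So this stratum receives the generic points of both.
\end{proof}

\subsection{Calabi--Yau pairs}

\begin{lem}\label{lem:CY}
Let $(F,B)$ be a projective lc pair with $K_F+B\sim_\QQ0$. Then every morphism $f:F\to Z$ adapted to $B$ is constant.
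\end{lem}

\begin{proof}
Let $F\xrightarrow{h}V\to Z$ be the Stein factorization of $f$, and suppose that $d:=\dim V>0$. Let $V^\circ\subseteq V$ be the preimage of $Z_f$, and let $D$ be the sum of the prime divisors contained in $V\setminus V^\circ$. The variety $V^\circ$ is finite over a closed subvariety of $Z_f$, so it is of log general type by (H1). Hence $K_V+D$ is the push-forward of a big divisor from a resolution of $V$. For an ample divisor $A$ on $V$ we obtain
\[(K_V+D)\cdot A^{d-1}>0.\]

Now apply (F5). Every prime divisor $P$ of $V$ is dominated by a prime divisor of $F$, so $t_P\le1$. If $P$ is a component of $D$, then that divisor of $F$ is not sent into $Z_f$. It therefore has coefficient one in $B$, and $t_P=0$. Thus $\sum(1-t_P)P\ge D$. Since also $M_V\cdot A^{d-1}\ge0$, we get $(K_V+D)\cdot A^{d-1}\le0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

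We argue by induction on $\dim Y$. There is nothing to prove when $Y$ is a point.

\subsection{Reductions}

The statement is local on $S$, so assume that $S$ is affine. For some $m\ge2$ the linear system $|-m(K_Y+B)|$ is base point free. Add $1/m$ times a general member to $B$. The pair remains lc and $f$ remains adapted, so we may assume
\[K_Y+B\sim_\QQ0.\]
Next replace $(Y,B)$ by the last pair in the sequence (F1). The exceptional divisors have coefficient one, so $f$ is still adapted. Every curve on the old variety is the image of a curve on the new one. Thus we may assume that $(Y,B)$ is $\QQ$-factorial and dlt. By Stein factorization, we may also assume that $g$ is surjective with connected fibers and that $S$ is normal.

Let $H$ be the pull-back by $f$ of an ample divisor on $Z$. It is nef, and we must show that it vanishes on $\NE(Y/S)$. We record two facts about it.

First, let $F$ be a general fiber of $g$. Then $(F,B|_F)$ is a projective lc pair with $K_F+B|_F\sim_\QQ0$, and $f|_F$ is adapted to $B|_F$ by \eqref{eq:pure}. By Lemma \ref{lem:CY}, the bundle $\cO_Y(H)$ is trivial on $F$. Hence $g_*\cO_Y(-H)\ne0$. As $S$ is affine, there is an effective divisor $E$ with
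\begin{equation}\label{eq:E}
E\sim-H.
\end{equation}

Second, let $T$ be a component of $\fl{B}$. By Lemma \ref{lem:adjunction}, the inductive hypothesis applies to $(T,B_T)\to S$. Therefore
\begin{equation}\label{eq:boundary}
H\cdot C=0\quad\text{for every curve } C\subseteq\fl{B}\text{ contracted by } g.
\end{equation}

\subsection{An extremal ray}

Suppose that $H$ does not vanish on $\NE(Y/S)$. This closed convex cone contains no line, so it is spanned by its extremal rays. Fix an extremal ray $R$ with $H\cdot R>0$.

\subsubsection*{Claim: $\fl{B}\cdot R\ge0$}
Let $N_1\subseteq\NE(Y/S)$ be the closed cone spanned by the contracted curves lying in $\fl{B}$, and let $N_2$ be the closed cone spanned by all other contracted curves. Both lie in a closed cone containing no line, so $N_1+N_2$ is closed. It therefore equals $\NE(Y/S)$. Being extremal, $R$ lies in $N_1$ or in $N_2$. By \eqref{eq:boundary} it does not lie in $N_1$, and $\fl{B}$ is nonnegative on $N_2$.

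\subsubsection*{Claim: $R$ has a birational contraction}
For a small rational number $\varepsilon>0$, put
\[\Delta:=B-\tfrac12\fl{B}+\varepsilon E.\]
The pair $(Y,\Delta)$ is klt by (F2). By \eqref{eq:E} and the previous claim,
\[(K_Y+\Delta)\cdot R=-\tfrac12\fl{B}\cdot R-\varepsilon H\cdot R<0.\]
So (F3) provides a rational curve $C$ spanning $R$ and a contraction $h:Y\to W$ of $R$. Since $E\cdot R<0$, every curve contracted by $h$ lies in the support of $E$. Thus $h$ is birational.

\subsection{An affine line in a stratum}

Let $\Phi$ be the fiber of $h$ containing $C$. Every curve in $\Phi$ has positive degree with respect to $H$, so $\Phi\cap\fl{B}$ is finite by \eqref{eq:boundary}. It is connected by (F4), applied to $(Y,B)$. Hence it consists of at most one point.

If $C$ is disjoint from $\fl{B}$, its normalization gives a nonconstant morphism $\PP^1\to C\setminus\fl{B}$.

Otherwise $\fl{B}\cdot R>0$, so $\fl{B}$ is ample on $\Phi$. It meets $\Phi$ in a single point, so $\dim\Phi=1$. Near the point $h(\Phi)$, the fibers of $h$ then have dimension at most one, and $R^2h_*$ of the ideal sheaf of $C$ vanishes. Consequently $H^1(C,\cO_C)$ is a quotient of $R^1h_*\cO_Y=0$. This shows that $C\cong\PP^1$ and $C\setminus\fl{B}\cong\Aff^1$.

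In both cases there is a nonconstant morphism $\Aff^1\to C\setminus\fl{B}$. Its composite with $f$ lands in $Z_f$ by \eqref{eq:pure}, and it is nonconstant because $H\cdot C>0$. This contradicts (H1). \qed

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Let $f:X\dashrightarrow Z$ be adapted to $B$. We may assume that $X$ is affine. We will use the following standard remark. Let $h:Y\to W$ be a projective birational morphism of normal varieties. If a morphism $Y\to Z$ contracts every curve contracted by $h$, then it factors through $W$. Indeed, the image of $Y$ in $W\times Z$ is then finite and birational over $W$.

Choose a projective log resolution $Y_0\to X$ on which $f$ becomes a morphism, and let $(Y_i,B_i)$, $0\le i\le l$, be the sequence given by (F1). A prime divisor of $Y_i$ that is not in $\fl{B_i}$ is the strict transform of a prime divisor of $X$ that is not in $\fl{B}$. So the induced map $f_i:Y_i\dashrightarrow Z$ is adapted to $B_i$ for every $i$.

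We claim that each $f_i$ is a morphism. This holds for $i=0$. Suppose it holds for some $i<l$, and write the next step as
\[Y_i\longrightarrow W_i\longleftarrow Y_{i+1},\]
where $Y_{i+1}=W_i$ if the step is a divisorial contraction. The divisor $-(K_{Y_i}+B_i)$ is ample over $W_i$. By Theorem \ref{thm:rigid} and the remark above, $f_i$ factors through $W_i$. Composing with $Y_{i+1}\to W_i$ shows that $f_{i+1}$ is a morphism.

Finally, $K_{Y_l}+B_l$ is pulled back from $X$. Theorem \ref{thm:rigid} therefore applies to $Y_l\to X$, and $f_l$ factors through $X$. \qed

\section{Proof of Proposition \ref{prop:examples}}\label{sec:examples}

\subsection{Stable curves}

Let $Z\to\ov{\cM}_{g,n}$ be finite, and let $Z_k\subseteq Z$ be the locus of curves with exactly $k$ nodes. Near a point of $Z_k$ there are holomorphic functions $t_1,\dots,t_k$, the smoothing parameters of the nodes. The number of nodes at a nearby point is the number of $t_j$ that vanish there.

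\subsubsection*{Property \textup{(H2)}}
Let $f:Y\to Z$ be a morphism from a normal variety. On a small connected analytic open subset of $Y$, the set $\Deg(f)$ is the zero locus of the product of those $t_j\circ f$ that are not identically zero. It is therefore empty or of pure codimension one.

\subsubsection*{Property \textup{(H3)}}
Let $\phi:\DD^m\to Z$ send $\DD^*\times\DD^{m-1}$ into one stratum. Near a point of $\{z_1=0\}$, each $t_j\circ\phi$ either vanishes identically or has no zeros outside $\{z_1=0\}$. In the second case it is a power of $z_1$ times a unit. So the number of nodes is locally constant, and hence constant, on $\{z_1=0\}$.

\subsubsection*{Property \textup{(H1)}}
Let $V$ be a resolution of a closed subvariety of $Z_k$. We are free to replace $V$ by finite \'etale covers. After one such replacement, normalizing the curves gives a generically finite morphism
\[V\to\prod_v\cM_{g_v,n_v},\qquad 2g_v-2+n_v>0.\]
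The fundamental group of a hyperbolic curve is residually finite. So a curve of type $(g_v,n_v)$ has a Galois cover of genus at least two that is branched exactly over the marked points. Covers of a fixed topological type, with a level structure, are parametrized by a finite \'etale cover of $\cM_{g_v,n_v}$. We may thus assume that $V$ carries a family of such covers for each $v$.

A curve of genus at least two has finitely many automorphisms, so the covering curve determines the pointed quotient up to finitely many choices. By the Torelli theorem, the first cohomology of the covering curves is a polarized variation of Hodge structure on $V$ with generically immersive period map. Now apply (F6).

\subsection{Baily--Borel compactifications}

Let $Z=(\Gamma\backslash\Omega)^*$. We recall its structure from \cite{BB}. The strata are the quotients $\Gamma_F\backslash F$, where $F$ is $\Omega$ or a rational boundary component, and $\Gamma_F$ is the image in $\operatorname{Aut}(F)$ of the stabilizer of $F$ in $\Gamma$. Each $F$ is a bounded symmetric domain, possibly a point, and we realize it as a bounded convex domain in some $\CC^N$. The group $\Gamma_F$ is arithmetic. It is torsion free because $\Gamma$ is neat, so it acts freely on $F$.

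A normal subgroup $\Gamma'\subseteq\Gamma$ of finite index gives a finite morphism $Z':=(\Gamma'\backslash\Omega)^*\to Z$. Over the stratum $\Gamma_F\backslash F$ this is a disjoint union of copies of the Galois covering $\Gamma'_F\backslash F$. Moreover,
\begin{equation}\label{eq:levels}
\bigcap_{\Gamma'}\Gamma'_F=\{1\}.
\end{equation}
Indeed, $\Gamma_F$ is the image of the stabilizer under a homomorphism of algebraic groups over $\QQ$. Such a homomorphism carries a sufficiently deep congruence subgroup into any prescribed congruence subgroup.

\begin{lem}\label{lem:hartogs}
Let $V$ be a connected normal complex space, $J\subsetneq V$ a closed analytic subset, and $\phi:V\to Z$ a holomorphic map with $\phi(V\setminus J)\subseteq\Gamma_F\backslash F$. If the induced map $\pi_1(V\setminus J)\to\Gamma_F$ is trivial, then $\phi(V)\subseteq\Gamma_F\backslash F$.
\end{lem}

\begin{proof}
The restriction of $\phi$ lifts to a bounded holomorphic map $V\setminus J\to F\subseteq\CC^N$. By normality, this extends to a holomorphic map $\psi:V\to\ov{F}$. Suppose that $\psi(v)$ lies on the boundary of $F$. By convexity there is a complex affine function $\ell$ whose real part is negative on $F$ and zero at $\psi(v)$. The function $\operatorname{Re}(\ell\circ\psi)$ then violates the maximum principle. So $\psi(V)\subseteq F$, and by continuity $\phi$ is the composite of $\psi$ with $F\to\Gamma_F\backslash F$.
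\end{proof}

\subsubsection*{Property \textup{(H1)}}
The adjoint representation gives a polarized variation of Hodge structure on $\Gamma_F\backslash F$ with immersive period map. Apply (F6) to a resolution of the given subvariety.

\subsubsection*{Property \textup{(H2)}}
Let $f:Y\to Z$ be a morphism from a klt variety, with $Z_f=\Gamma_F\backslash F$. Suppose that $y\in\Deg(f)$ lies on no divisorial component of $\Deg(f)$. Choose a neighborhood $V$ of $y$ as in (F7) that misses all such components. Let $J$ be the union of $V\cap\Deg(f)$ and the singular locus of $V$. Then $J$ has codimension at least two, so $\pi_1(V\setminus J)$ is the fundamental group of the smooth locus of $V$, which is finite. Its image in the torsion free group $\Gamma_F$ is trivial. Lemma \ref{lem:hartogs} gives $f(y)\in Z_f$, a contradiction.

\subsubsection*{Property \textup{(H3)}}
Suppose that (H3) fails for a map $\phi$. Outside a proper analytic subset, $\{0\}\times\DD^{m-1}$ is sent into a single stratum $\Gamma_F\backslash F$. Restricting to a suitable disc in $\DD^{m-1}$, we may assume that $m=2$ and
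\[\phi(\{0\}\times\DD^*)\subseteq\Gamma_F\backslash F,\qquad\phi(0,0)\notin\Gamma_F\backslash F.\]
Let $\gamma\in\Gamma_F$ be the image of a generator of $\pi_1(\{0\}\times\DD^*)$.

Fix $\Gamma'$ and $Z'$ as above. The set $\DD^*\times\DD$ is sent into a single stratum, over which $Z'\to Z$ is a finite covering. So for some $k\ge1$ the map $(t,s)\mapsto\phi(t^k,s)$ lifts to $Z'$ on $\DD^*\times\DD$. Since $Z'\to Z$ is finite, the lift extends to $\DD^2$ by the Riemann extension theorem. Setting $t=0$, we see that $\phi|_{\{0\}\times\DD^*}$ lifts to $Z'$. Hence $\gamma\in\Gamma'_F$.

This holds for every $\Gamma'$, so $\gamma=1$ by \eqref{eq:levels}. Lemma \ref{lem:hartogs}, applied to $\{0\}\times\DD$, now gives $\phi(0,0)\in\Gamma_F\backslash F$. This contradiction completes the proof. \qed

\section{Proof of Proposition \ref{prop:finite}}\label{sec:finite}

Let $\TT=\mathbb{G}_m^n$ act on the Grassmannian $\Gr(r,n)$, and let $\Gr^\circ$ be the open set where no Pl\"ucker coordinate $p_I$ vanishes. Then $X(r,n)=\Gr^\circ/\TT$. Kapranov identifies $\ov{X}(r,n)$ with $\Gr(r,n)\ChowQ\TT$ \cite[Theorem 2.2.4]{Ka}. Its points are effective cycles of a fixed degree on $\Gr(r,n)$, and each component of such a cycle is the closure of a $\TT$-orbit \cite[\S1.2]{Ka}. In these terms the cross-ratios are the functions
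\[u=\frac{p_{Sac}\,p_{Sbd}}{p_{Sad}\,p_{Sbc}},\]
where $S$ is a set of $r-2$ indices and $a,b,c,d$ are distinct indices outside $S$. We say that $u$ is \emph{defined} at $x\in\Gr(r,n)$ if all four coordinates in this formula are nonzero at $x$.

\subsection{Torus orbits}

The following is the form of Wenzel's result \cite{We} that we need. We include a short proof by pivoting.

\begin{lem}\label{lem:orbits}
Suppose that $x,x'\in\Gr(r,n)$ have the same set of nonzero Pl\"ucker coordinates, and that $u(x)=u(x')$ for every cross-ratio $u$ defined at $x$. Then $\TT x=\TT x'$.
\end{lem}

\begin{proof}
For each $I$ with $p_I(x)\ne0$, the point $x$ is the row space of a unique matrix whose columns in $I$ form the identity. Let $A=(A_{ij})_{i\in I,\,j\notin I}$ be the remaining block, so that $A_{ij}=\pm p_{I-i+j}/p_I$. Its nonzero entries are the edges of a bipartite graph $G_I$, which is the same for $x$ and $x'$. For a cycle $\gamma=i_1j_1\cdots i_kj_k$ in $G_I$, set $i_{k+1}:=i_1$ and
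\[\pi_\gamma(x):=\prod_{s=1}^k\frac{A_{i_sj_s}}{A_{i_{s+1}j_s}}.\]
The torus acts by rescaling the rows and columns of $A$. Two matrices with graph $G_I$ differ by such a rescaling exactly when all their $\pi_\gamma$ agree. We prove that $\pi_\gamma(x)=\pi_\gamma(x')$ by induction on $k$, for all $I$ at once.

If $k=2$, then up to a sign depending only on the indices, $\pi_\gamma$ is a cross-ratio defined at $x$, with $S=I\setminus\{i_1,i_2\}$. Let $k\ge3$. If $\gamma$ has a chord, then $\pi_\gamma$ is the product of the invariants of two shorter cycles. If it has no chord, pass to $I'=I-i_1+j_1$. For $i\ne i_1$ and $j\ne j_1$ the new matrix has entries
\[A'_{ij}=A_{ij}-\frac{A_{ij_1}A_{i_1j}}{A_{i_1j_1}}.\]
Among the remaining rows and columns of $\gamma$, only the entry $(i_2,j_k)$ changes. It goes from zero to $-A_{i_2j_1}A_{i_1j_k}/A_{i_1j_1}$. So $\gamma'=i_2j_2\cdots i_kj_k$ is a shorter cycle in $G_{I'}$, and $\pi_{\gamma'}=-\pi_\gamma$ at both $x$ and $x'$.
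\end{proof}

\subsection{Fibers of the cross-ratio map}

Let $z\in\ov{X}(r,n)$, and let $\ov{\TT x}$ be a component of the cycle $z$. Write $z$ as a limit of points $z_\nu\in X(r,n)$. The support of a limit of effective cycles is the limit of the supports. We can therefore choose $x_\nu\in\Gr^\circ$ in the orbit corresponding to $z_\nu$ so that $x_\nu\to x$. For every cross-ratio $u$ defined at $x$,
\[u(x)=\lim u(x_\nu)=\lim u(z_\nu)=u(z).\]
By Lemma \ref{lem:orbits}, the orbit $\TT x$ is determined by $c(z)$ together with the set of nonzero Pl\"ucker coordinates of $x$. Hence only finitely many subvarieties occur as components of the cycles in a given fiber of $c$. These cycles are effective of fixed degree, so the fiber is finite. A proper morphism with finite fibers is finite. \qed

\end{document}
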